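\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\sP{\mathsf{P}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\op{\mathrm{op}}
\def\bb{\mathbf{b}}
\def\e{\mathbf{e}}
\def\g{\mathbf{g}}
\def\q{\mathbf{q}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\D{\mathbf{D}}
\def\F{\mathbf{F}}
\def\I{\mathbf{I}}
\def\J{\mathbf{J}}
\def\M{\mathbf{M}}
\def\U{\mathbf{U}}
\def\V{\mathbf{V}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\bC{\mathbf{C}}
\def\bR{\mathbf{R}}
\def\btheta{{\boldsymbol{\theta}}}
\def\bbeta{{\boldsymbol{\eta}}}
\def\bxi{{\boldsymbol{\xi}}}
\def\beps{{\boldsymbol{\varepsilon}}}
\def\bDelta{{\boldsymbol{\Delta}}}
\def\hmu{\widehat{\mu}}
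\def\hnu{\widehat{\nu}}
\def\halpha{\widehat{\alpha}}
\def\hR{\widehat{R}}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{The mean-field limit of adaptive Langevin diffusions:\\
A short cavity proof in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Ko, Loureiro, Lu and Shen showed that a Langevin diffusion with a random
design matrix and an adaptive drift parameter converges to the limit predicted
by dynamical mean-field theory. Their proof discretizes time and appeals to a
universality theorem for approximate message passing. We give a short proof
that does neither. Removing one row or column of the design gives an exact
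scalar equation for the corresponding coordinate, whose memory kernel is a
quadratic form in the removed vector. One perturbation estimate then yields the
memory term, the response equations, and concentration of the empirical laws.
We obtain the full theorem: almost sure Wasserstein-2 convergence on path space,
for designs with independent sub-gaussian entries. The same argument gives
existence and uniqueness of the limit and convergence of the linear response.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider a vector $\btheta^t\in\R^d$ and a parameter $\halpha^t\in\R^K$ that
evolve jointly by
\begin{equation}\label{eq:dynamics}
\d\btheta^t=\Big[{-}\beta\X^\top(\X\btheta^t-\y)
+\big(s(\theta_j^t,\halpha^t)\big)_{j=1}^d\Big]\d t+\sqrt2\,\d\bb^t,
\qquad
\frac{\d}{\d t}\halpha^t=\cG\Big(\halpha^t,\frac1d\sum_{j=1}^d
\delta_{\theta_j^t}\Big),
\end{equation}
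where $\X\in\R^{n\times d}$ is random and $\y=\X\btheta^*+\beps$. Such dynamics
arise when one samples a regression posterior while learning the prior. The main
theorem of Fan, Ko, Loureiro, Lu and Shen \cite[Theorem 2.5]{FKLLS} states that,
as $n,d\to\infty$ proportionally, $\halpha$ and the empirical laws of the
coordinate paths of $\btheta$ and $\X\btheta$ converge almost surely to limits
given by dynamical mean-field theory (DMFT). Our purpose is to prove this
theorem directly.

DMFT originates in the physics of spin glasses \cite{SZ}, where its equations
are often derived by the cavity method \cite{MPV,ABUZ}. Early proofs used large
deviations for Gaussian disorder; see \cite{BG}. For regression models,
Celentano, Cheng and Montanari \cite{CCM} introduced the route followed in
\cite{FKLLS}. One solves the DMFT equations by contraction in a tailored
function space, maps an Euler scheme to an approximate message passing (AMP)
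algorithm, and quotes state evolution and universality for AMP \cite{WZF}. One
then removes the discretization from both the dynamics and the limit equations.
Recent extensions \cite{FW,NI,FMWW} also pass through discrete time. Arnese and
Hu \cite{AH} work in continuous time, but with asymmetric disorder, for which
the limit has no response term.

In discrete time there are several other approaches. They include Gaussian
conditioning \cite{GTMKZ}, the leave-one-out analyses of Bao, Han and Xu
\cite{BHX} and Han \cite{Han}, and the rigorous cavity method of Dandi,
Gamarnik, Pernice and Zdeborov\'a \cite{DGPZ}. The last is the closest to ours
in aim. It covers general first-order iterations with i.i.d.\ disorder and proves
convergence in probability, using Taylor expansions in single entries of $\X$,
bounds on higher mixed derivatives, and a Lindeberg argument. Any of these
results, if used in place of AMP to treat (\ref{eq:dynamics}), would still leave
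the passage to continuous time to be done.

Our proof has three ingredients.
\begin{enumerate}
\item \emph{The cavity equations can be made exact.} The difference between the
dynamics and its cavity version solves a linear ODE, whose coefficients include
a diagonal matrix of difference quotients of $s$. Solving this ODE gives the DMFT
equation for one coordinate, with a random memory kernel and no remainder. With
derivatives in place of difference quotients, the same computation gives the
response equations.
\item \emph{One estimate suffices.} These diagonal matrices depend on the removed
vector, but may be replaced by one that does not
(Lemma \ref{lem:estimates}(b)). This identifies all the memory kernels, and it
also bounds the martingale increments of empirical averages. Universality then
comes from the ordinary central limit theorem.
\item \emph{The limit need not be constructed in advance.} For a fixed path of the
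drift parameter, every subsequential limit solves the DMFT equations, so only
uniqueness needs a separate proof. Adaptivity is restored at the end by
Gronwall's lemma.
\end{enumerate}
Besides basic facts on ODEs and weak convergence, we use four textbook
inequalities, stated in Section \ref{sec:approx}. Since the response equations
are derived along the way, the second theorem of \cite{FKLLS}, on the linear
response, follows in half a page.

Several of the devices are borrowed. Removing rows and columns in turn is the
scheme of \cite{ABUZ} and, for static regression problems, of El Karoui
\cite{EK}. It is also used in \cite[Section 5.1]{FKLLS} to study the
discrete-time response once the DMFT limit is known, and
Lemma \ref{lem:estimates} is a continuous-time version of the estimates made
there. What we add is that, applied to difference quotients, these estimates
prove the limit itself. The coupling of Gaussian processes in
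Lemma \ref{lem:unique} comes from \cite{CCM,FKLLS}. The martingale decomposition
over columns is standard for random matrices \cite{BS}. Concentration,
compactness and uniqueness were combined for spherical spin glasses in
\cite{BDG}, and our final comparison is Sznitman's coupling \cite{Sznitman}.

\subsection*{Notational conventions}

The horizon $T>0$ is fixed, and all times lie in $[0,T]$. Constants $C,c>0$ do
not depend on $n,d$ and may change from line to line. We write $\|\cdot\|$,
$\|\cdot\|_\op$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ for the Euclidean,
operator, Frobenius and supremum norms. The space $C([0,T])$ carries the
supremum norm, $W_p$ is the Wasserstein distance, $\sP(Z)$ is the law of $Z$,
and $\mu(\phi)=\int\phi\,\d\mu$. For kernels $A,B$ on $\{0\le s\le t\le T\}$ and
a path $h$, set
\[(A*h)^t=\int_0^tA(t,s)h^s\,\d s,\qquad
(A*B)(t,s)=\int_s^tA(t,r)B(r,s)\,\d r.\]

\section{Model and main results}

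\subsection{Assumptions on the dynamics}

In (\ref{eq:dynamics}), $\beta\in\R$ is fixed and $\bb$ is a standard Brownian
motion in $\R^d$, independent of $(\X,\btheta^*,\beps,\btheta^0,\halpha^0)$.

\begin{assumption}[Design and data]\label{as:model}
As $d\to\infty$, $n/d\to\delta\in(0,\infty)$. The entries of $\X$ are
independent, with mean $0$, variance $1/d$, and sub-gaussian norm at most
$C/\sqrt d$. The data $(\btheta^*,\btheta^0,\beps)$ are independent of $\X$.
There are deterministic limits such that, almost surely and for every $p\ge1$,
\[\frac1d\sum_{j=1}^d\delta_{(\theta_j^*,\theta_j^0)}\overset{W_p}{\to}
\sP(\theta^*,\theta^0),\qquad
\frac1n\sum_{i=1}^n\delta_{\eps_i}\overset{W_p}{\to}\sP(\eps),\qquad
\halpha^0\to\alpha^0.\]
\end{assumption}

\begin{assumption}[Drift]\label{as:drift}
The function $s:\R\times\R^K\to\R$ is $C^2$, with bounded gradient and Hessian.
\end{assumption}

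\begin{assumption}[Parameter update]\label{as:G}
For all $\alpha,\alpha'\in\R^K$ and all laws $\sP,\sP'$ on $\R$ with finite
second moment,
$\|\cG(\alpha,\sP)-\cG(\alpha',\sP')\|\le C(\|\alpha-\alpha'\|+W_2(\sP,\sP'))$.
\end{assumption}

These are implied by \cite[Assumptions 2.1--2.3]{FKLLS}. Subtracting
$\sqrt2\,\bb^t$ from $\btheta^t$ turns (\ref{eq:dynamics}) into an ODE with a
Lipschitz vector field, so there is a unique solution for each continuous path
$\bb$. We read all stochastic equations in this pathwise sense. Put
$\bbeta^t=\X\btheta^t$, $\bbeta^*=\X\btheta^*$ and $\bxi^t=\X\btheta^t-\y$.

\subsection{The DMFT system and its solution}

Take independent $(\theta^*,\theta^0)\sim\sP(\theta^*,\theta^0)$,
$\eps\sim\sP(\eps)$, a standard Brownian motion $b$, a centered Gaussian process
$u$ on $[0,T]$ with covariance $C_\eta$, and a centered Gaussian process $w$ on
$\{*\}\cup[0,T]$ with covariance $C_\theta$. Define $\theta$, started from
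$\theta^0$, together with $\eta$ and $\rho$, by
\begin{align}
\d\theta^t&=\big[{-}\delta\beta(\theta^t-\theta^*)+s(\theta^t,\alpha^t)
+(R_\eta*(\theta-\theta^*))^t+u^t\big]\d t+\sqrt2\,\d b^t,\label{eq:theta}\\
\eta^t&=-\beta(R_\theta*\xi)^t-w^t,\qquad\text{where }
\xi^t=\eta^t-\eta^*-\eps,\quad\eta^*=-w^*,\label{eq:eta}\\
\partial_t\rho(t,s)&=\big[{-}\delta\beta+\partial_\theta
s(\theta^t,\alpha^t)\big]\rho(t,s)+(R_\eta*\rho)(t,s),\qquad\rho(s,s)=1.
\label{eq:rho}
\end{align}
The self-consistency conditions are
\begin{gather}
R_\theta=\E\rho,\qquad
R_\eta=\delta\beta^2R_\theta-\beta R_\theta*R_\eta,\label{eq:R}\\
C_\theta(t,s)=\E[\theta^t\theta^s]\quad(t,s\in\{*\}\cup[0,T]),\qquad
C_\eta(t,s)=\delta\beta^2\,\E[\xi^t\xi^s],\label{eq:C}\\
\alpha^t=\alpha^0+\int_0^t\cG(\alpha^r,\sP(\theta^r))\,\d r.\label{eq:alpha}
\end{gather}
This is the system of \cite[Section 2.2]{FKLLS}. There $\rho(t,s)$ is written
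$\partial\theta^t/\partial u^s$, and the second equation of (\ref{eq:R}) is the
equation for $\partial\eta^t/\partial w^s$ multiplied by $\delta\beta$.

A \emph{solution} is a tuple $(\alpha,C_\theta,C_\eta,R_\theta,R_\eta)$ of
bounded measurable functions for which (\ref{eq:theta}--\ref{eq:alpha}) hold,
with $u,w$ jointly measurable. For bounded coefficients, Picard iteration and
Gronwall's lemma show that (\ref{eq:theta}--\ref{eq:rho}) have unique pathwise
solutions, that these are adapted, that $\rho$ is bounded by a constant, and
that $\theta^t,\xi^t$ are bounded in $L^2$.

\begin{theorem}\label{thm:exists}
Under Assumptions \ref{as:model}--\ref{as:G}, the system
(\ref{eq:theta}--\ref{eq:alpha}) has exactly one solution. Its components are
continuous.
\end{theorem}

In \cite[Theorem 2.4]{FKLLS} the solution is sought among piecewise continuous
functions lying below certain explicit envelopes. Such functions are bounded, so
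the limit named there is the solution of Theorem \ref{thm:exists}. We do not use
or rederive the envelopes.

\subsection{Convergence to the mean-field limit}

The main theorem is the following statement, \cite[Theorem 2.5]{FKLLS}.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:model}--\ref{as:G}, the following hold almost surely as
$n,d\to\infty$, with limits given by the solution of
Theorem \ref{thm:exists}.
\begin{enumerate}[(a)]
\item $\sup_{t\in[0,T]}\|\halpha^t-\alpha^t\|\to0$.
\item On $\R\times C([0,T])$ and $\R^2\times C([0,T])$ respectively,
\[\frac1d\sum_{j=1}^d\delta_{(\theta_j^*,\{\theta_j^t\}_{t\le T})}
\overset{W_2}{\to}\sP(\theta^*,\{\theta^t\}_{t\le T}),\qquad
\frac1n\sum_{i=1}^n\delta_{(\eta_i^*,\eps_i,\{\eta_i^t\}_{t\le T})}
\overset{W_2}{\to}\sP(\eta^*,\eps,\{\eta^t\}_{t\le T}).\]
\end{enumerate}
\end{theorem}

\subsection{Correlation and response functions}

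Let $\langle\cdot\rangle$ denote the average over $\bb$ alone. Let $A,B$ be
affine functions of $\btheta$, let $\psi\in C([0,T])$, and let
$\btheta^{t,\lambda}$ solve (\ref{eq:dynamics}) with $\lambda\psi(t)\nabla B$
added to the drift of $\btheta$. The response function $R_{AB}$ is the
continuous kernel for which
\[\partial_\lambda\big|_{\lambda=0}\langle A(\btheta^{t,\lambda})\rangle
=\int_0^tR_{AB}(t,s)\psi(s)\,\d s\qquad\text{for all }\psi\text{ and }t.\]
Let $\bR_\theta$ and $\bR_\eta$ be the matrices $(R_{AB})$ in which $A,B$ range
over the coordinates of $\btheta$ and of $\sqrt\delta\beta(\X\btheta-\y)$,
respectively. Let $\bC_\theta(t,s)=\langle\btheta^t(\btheta^s)^\top\rangle$,
where $s=*$ is allowed, and
$\bC_\eta(t,s)=\delta\beta^2\langle\bxi^t(\bxi^s)^\top\rangle$.

\begin{theorem}\label{thm:response}
Suppose Assumptions \ref{as:model}--\ref{as:G} hold and
$(\btheta,\alpha)\mapsto\cG(\alpha,d^{-1}\sum_j\delta_{\theta_j})$ is $C^1$. Then
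the response functions exist, and for any fixed arguments, almost surely,
\[d^{-1}\Tr\bC_\theta\to C_\theta,\qquad n^{-1}\Tr\bC_\eta\to C_\eta,\qquad
d^{-1}\Tr\bR_\theta\to R_\theta,\qquad n^{-1}\Tr\bR_\eta\to R_\eta.\]
\end{theorem}

This is \cite[Theorem 2.8]{FKLLS} without its H\"older conditions on second
derivatives. We prove Theorems \ref{thm:exists} and \ref{thm:main} in
Sections \ref{sec:unique} and \ref{sec:approx}, and Theorem \ref{thm:response}
in Section \ref{sec:response}.

\section{Uniqueness of the DMFT solution for a frozen parameter}
\label{sec:unique}

Fix a continuous path $a:[0,T]\to\R^K$ and write $f_t(\theta)=s(\theta,a^t)$.
Then $|f_t(0)|,|f_t'|,|f_t''|\le C$. The \emph{frozen system} is
(\ref{eq:theta}--\ref{eq:C}) with $a$ in place of $\alpha$. We first show that the
law of $\theta$ determines both response kernels.

\begin{lemma}\label{lem:R}
Let $\theta,\tilde\theta$ be continuous processes on one probability space, bounded
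in $L^1$. Let $(R_\theta,R_\eta)$ and $(\tilde R_\theta,\tilde R_\eta)$ be bounded
kernels satisfying (\ref{eq:rho}--\ref{eq:R}), with $\alpha=a$, for $\theta$ and
$\tilde\theta$ respectively. Then
\[|R_\theta-\tilde R_\theta|(t,s)+|R_\eta-\tilde R_\eta|(t,s)
\le C\int_0^t\E|\theta^r-\tilde\theta^r|\,\d r,\]
where $C$ depends on the bounds for the kernels but not on the processes.
\end{lemma}
\begin{proof}
Let $e_\theta(t)$ and $e_\eta(t)$ be the suprema of
$|R_\theta-\tilde R_\theta|(r,s)$ and $|R_\eta-\tilde R_\eta|(r,s)$ over
$s\le r\le t$. The second equation of (\ref{eq:R}) gives
$e_\eta(t)\le Ce_\theta(t)+C\int_0^te_\eta(r)\,\d r$, so $e_\eta\le Ce_\theta$ by
Gronwall's lemma. Since $\rho,\tilde\rho$ are bounded and $f_t'$ is Lipschitz,
Gronwall's lemma applied to (\ref{eq:rho}) gives
\begin{equation}\label{eq:rhoLip}
|\rho-\tilde\rho|(t,s)\le C\int_0^t\big(|\theta^r-\tilde\theta^r|+e_\eta(r)\big)
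\d r.
\end{equation}
Taking expectations,
$e_\theta(t)\le C\int_0^t(\E|\theta^r-\tilde\theta^r|+e_\theta(r))\,\d r$. One
more use of Gronwall's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:unique}
The frozen system has at most one solution.
\end{lemma}
\begin{proof}
For any solution, (\ref{eq:theta}) gives $\E(\theta^t-\theta^s)^2\le C|t-s|$. By
(\ref{eq:rho}), $R_\theta$ is Lipschitz in $t$, so (\ref{eq:eta}) gives the same
bound for $\xi$. By Kolmogorov's criterion, we may therefore take all Gaussian
processes below to be continuous.

Consider two solutions, the second marked by tildes. Take any coupling of their
processes $\theta,\tilde\theta$ with a common $\theta^*$, and set
$e_0(t)=\sup_{r\le t}\|\theta^r-\tilde\theta^r\|_{L^2}$. We construct a better
coupling. Let $(w^*,w,\tilde w)$ be centered Gaussian with the same second
moments as $(\theta^*,\theta,\tilde\theta)$, and solve the two versions of
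(\ref{eq:eta}) with a common independent $\eps$. Then
\[\xi-\tilde\xi=-\beta R_\theta*(\xi-\tilde\xi)
-\beta(R_\theta-\tilde R_\theta)*\tilde\xi-(w-\tilde w),\]
so $\|\xi^t-\tilde\xi^t\|_{L^2}\le Ce_0(t)$ by Lemma \ref{lem:R} and Gronwall's
lemma. Next let $(u,\tilde u)$ be centered Gaussian with the same second moments
as $\sqrt\delta\beta(\xi,\tilde\xi)$, and solve the two versions of
(\ref{eq:theta}) with a common independent $(\theta^*,\theta^0,b)$. By
(\ref{eq:C}), this is a new coupling of the same two laws. Both
$\|u^t-\tilde u^t\|_{L^2}$ and $|R_\eta-\tilde R_\eta|(t,s)$ are at most
$Ce_0(t)$, so by Gronwall's lemma its error satisfies
$e_1(t)\le C\int_0^te_0(r)\,\d r$.

The constant does not depend on the coupling. Repeating the construction $k$
times gives $e_k(T)\le e_0(T)(CT)^k/k!\to0$. Hence $C_\theta=\tilde C_\theta$.
The response kernels agree by Lemma \ref{lem:R}, and then
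$C_\eta=\tilde C_\eta$ by (\ref{eq:eta}).
\end{proof}

\section{The mean-field limit}\label{sec:approx}

We condition on $(\btheta^*,\btheta^0,\beps)$ and treat them as deterministic
sequences satisfying Assumption \ref{as:model}. Until Section
\ref{sec:complete}, the path $a$ is fixed and $\btheta$ denotes the solution of
the \emph{frozen dynamics}
\begin{equation}\label{eq:frozen}
\d\btheta^t=\big[{-}\beta\X^\top\bxi^t+f_t(\btheta^t)\big]\d t+\sqrt2\,\d\bb^t,
\qquad\bxi^t=\X(\btheta^t-\btheta^*)-\beps,
\end{equation}
where $f_t$ acts coordinatewise. Let $\hmu,\hnu$ be the two empirical measures of
Theorem \ref{thm:main}(b) for this process.

For a matrix $\Y\in\R^{n\times d}$ and a continuous path $\D$ of diagonal
matrices, define the propagator $\U_{\Y,\D}$ by
\[\partial_t\U_{\Y,\D}(t,s)=(-\beta\Y^\top\Y+\D^t)\,\U_{\Y,\D}(t,s),\qquad
\U_{\Y,\D}(s,s)=\I.\]
Two propagators are related by Duhamel's formula,
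\begin{equation}\label{eq:duhamel}
(\U_{\Y',\D'}-\U_{\Y,\D})(t,s)=\int_s^t\U_{\Y',\D'}(t,r)
\big[\beta\Y^\top\Y-\beta(\Y')^\top\Y'+(\D'-\D)^r\big]\U_{\Y,\D}(r,s)\,\d r.
\end{equation}
From now on, set
\[\D^t=\diag f_t'(\btheta^t),\qquad\U=\U_{\X,\D},\qquad
\hR_\theta=\frac1d\Tr\U,\qquad\hR_\eta=\frac{\beta^2}{d}\Tr\X\U\X^\top.\]

\begin{proposition}\label{prop:frozen}
The frozen system has a solution, whose kernels are continuous. Let $\mu[a]$ and
$\nu[a]$ be the corresponding laws of $(\theta^*,\theta)$ and
$(\eta^*,\eps,\eta)$. Almost surely, $\hmu\to\mu[a]$ and $\hnu\to\nu[a]$ in $W_2$,
and $\hR_\theta\to R_\theta$ and $\hR_\eta\to R_\eta$ uniformly.
\end{proposition}

We prove this in three steps:
\begin{itemize}
\item (\textbf{Step 1}) Each coordinate solves an exact scalar equation, whose
kernel is close to $\hR_\eta$ or $\hR_\theta$.
\item (\textbf{Step 2}) The measures $\hmu,\hnu$ concentrate around their means,
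which are tight.
\item (\textbf{Step 3}) Every limit point solves the frozen system.
\end{itemize}
We use the following standard inequalities, valid for $\tau\ge0$ and $p\ge2$.
\begin{enumerate}
\item[(F1)] $\P(\|\X\|_\op>C+\tau)\le2e^{-cd\tau^2}$
\cite[Theorem 4.4.5]{Vershynin}.
\item[(F2)] (Hoeffding and Hanson--Wright
\cite[Proposition 2.6.1, Theorem 6.2.1]{Vershynin}.) If $\x$ is a row or column
of $\X$ and $\g,\M$ are deterministic, then
\[\|\g^\top\x\|_{L^p}\le C_pd^{-1/2}\|\g\|,\qquad
\|\x^\top\M\x-d^{-1}\Tr\M\|_{L^p}\le C_pd^{-1}\|\M\|_F.\]
\item[(F3)] (Burkholder \cite{Burkholder}.) Martingale differences $Z_j$ satisfy
$\|\sum_jZ_j\|_{L^p}^2\le C_p\sum_j\|Z_j\|_{L^p}^2$.
\item[(F4)] (Borell--TIS \cite[Theorem 2.1.1]{AT}.) If $Z$ is the supremum of
countably many centered, jointly Gaussian variables of variance at most
$\sigma^2$, and $\E Z<\infty$, then $\P(Z>\E Z+\tau)\le e^{-\tau^2/(2\sigma^2)}$.
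\end{enumerate}

For deterministic $z=z(d)$, write $Z\prec z$ if for every $p$ we have
$\|Z\|_{L^p}\le C_pz$ for all large $d$, uniformly in the indices and times on
which $Z$ depends. Such bounds may be added, multiplied and integrated in time,
by the inequalities of H\"older and Minkowski. If polynomially many variables are
$\prec d^{-c}$, then their maximum tends to $0$ almost surely, by Markov's
inequality and the Borel--Cantelli lemma.

The letter $\Lambda$ denotes any quantity of the form $C\exp(C\|\X\|_\op^2)$. By
(F1), $\Lambda\prec1$, and $\limsup\Lambda$ is almost surely bounded by a constant.
Every propagator below has $\|\Y\|_\op\le\|\X\|_\op$ and a bounded diagonal part.
In operator norm it is therefore bounded by $\Lambda$ and $\Lambda$-Lipschitz in
$(t,s)$.

\subsection{Step 1: The cavity equations}

Choose a column $j$ or a row $i$ of $\X$, call it $\x$, and let $\Y$ be $\X$ with
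this column or row set to zero. Let $\bar\btheta,\bar\bxi$ solve
(\ref{eq:frozen}) with $\Y$ in place of $\X$, and with the same $\btheta^0$ and
$\bb$. They are functions of $(\Y,\bb)$, which is independent of $\x$. We treat
the two cases together, with the following notation:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
&\X-\Y&\q&h^t&\bDelta^t&m\\\hline
\text{column }j&\x\e_j^\top&\Y^\top\x&\theta_j^t-\theta_j^*&
(\I-\e_j\e_j^\top)(\btheta^t-\bar\btheta^t)&1+|\theta_j^*|+|\theta_j^0|\\
\text{row }i&\e_i\x^\top&\x&\xi_i^t&\btheta^t-\bar\btheta^t&1+|\eps_i|
\end{array}\]
By Assumption \ref{as:model}, every power of $m$ has a bounded average over $j$ or
$i$. In particular $m\le\kappa:=d^{1/20}$ for all $i,j$ when $d$ is large. Define
\[\bar\D^t=\diag f_t'(\bar\btheta^t),\qquad
\tilde\D^t=\int_0^1\diag f_t'\big(\bar\btheta^t
+\lambda(\btheta^t-\bar\btheta^t)\big)\d\lambda,\]
so that $f_t(\btheta^t)-f_t(\bar\btheta^t)=\tilde\D^t(\btheta^t-\bar\btheta^t)$.
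Finally, set
\[\bar\U=\U_{\Y,\bar\D},\qquad Q=\q^\top\U_{\Y,\D}\,\q,\qquad
\tilde Q=\q^\top\U_{\Y,\tilde\D}\,\q.\]
Of these three propagators, only $\bar\U$ is a function of $(\Y,\bb)$.

\begin{lemma}[Exact equations]\label{lem:exact}
In both cases,
\begin{equation}\label{eq:Delta}
\bDelta^t=-\beta\int_0^t\U_{\Y,\tilde\D}(t,s)\,\q\,h^s\,\d s.
\end{equation}
For column $j$,
\begin{align}
\d\theta_j^t&=\big[{-}\beta\|\x\|^2h^t+f_t(\theta_j^t)+\beta^2(\tilde Q*h)^t
-\beta\x^\top\bar\bxi^t\big]\d t+\sqrt2\,\d b_j^t,\label{eq:col}\\
\partial_tU_{jj}&=\big[{-}\beta\|\x\|^2+f_t'(\theta_j^t)\big]U_{jj}
+\beta^2Q*U_{jj}.\label{eq:colR}
\end{align}
For row $i$,
\begin{align}
\eta_i^t&=-\beta(\tilde Q*\xi_i)^t+\x^\top\bar\btheta^t,\label{eq:row}\\
\x^\top\U\x&=Q-\beta Q*(\x^\top\U\x).\label{eq:rowR}
\end{align}
\end{lemma}
\begin{proof}
The Brownian motion cancels in $\btheta-\bar\btheta$, which starts at $0$ and
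satisfies
\begin{equation}\label{eq:diff}
\frac{\d}{\d t}(\btheta-\bar\btheta)=\tilde\D(\btheta-\bar\btheta)
-\beta(\X^\top\bxi-\Y^\top\bar\bxi).
\end{equation}
For a row, $\Y^\top\e_i=0$ gives $\X^\top\bxi-\Y^\top\bar\bxi
=\Y^\top\Y\bDelta+\q h$. For a column, $\Y\e_j=0$ gives
$\bxi-\bar\bxi=\Y\bDelta+\x h$, so the same identity holds with an extra term
$\e_j\x^\top\bxi$. The projection $\I-\e_j\e_j^\top$ removes this term, fixes the
other two, and commutes with $\tilde\D$. In both cases, then,
$\frac{\d}{\d t}\bDelta=(-\beta\Y^\top\Y+\tilde\D)\bDelta-\beta\q h$. This proves
(\ref{eq:Delta}), and hence $\q^\top\bDelta=-\beta\tilde Q*h$. Now (\ref{eq:col})
follows from $\x^\top\bxi=\x^\top\bar\bxi+\q^\top\bDelta+\|\x\|^2h$, and
(\ref{eq:row}) from $\eta_i=\x^\top\bar\btheta+\q^\top\bDelta$.

For a column, $\X^\top\X=\Y^\top\Y+\q\e_j^\top+\e_j\q^\top
+\|\x\|^2\e_j\e_j^\top$. Write $\U(t,s)\e_j=U_{jj}\e_j+\z$ with $\z\perp\e_j$. Then
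$\z=0$ at $t=s$, and
\[\partial_t\z=(-\beta\Y^\top\Y+\D^t)\z-\beta\q\,U_{jj},\qquad
\partial_tU_{jj}=\big[{-}\beta\|\x\|^2+f_t'(\theta_j^t)\big]U_{jj}
-\beta\q^\top\z.\]
The first equation gives $\q^\top\z=-\beta Q*U_{jj}$, which proves
(\ref{eq:colR}). For a row, $\X^\top\X=\Y^\top\Y+\x\x^\top$, and (\ref{eq:rowR})
follows from (\ref{eq:duhamel}) applied to $\U_{\Y,\D}-\U_{\X,\D}$.
\end{proof}

\begin{lemma}[Cavity estimates]\label{lem:estimates}
\leavevmode
\begin{enumerate}[(a)]
\item $\|\btheta^t\|,\|\bar\btheta^t\|,\|\bxi^t\|,\|\bar\bxi^t\|\prec\sqrt d$, and
$\|\btheta^t-\bar\btheta^t\|,\|\bxi^t-\bar\bxi^t\|,|h^t|\prec m$.
\item For $\D'\in\{\D,\tilde\D\}$, we have
$\|(\U_{\Y,\D'}-\bar\U)(t,s)\,\q\|\prec\kappa^2d^{-1/2}$.
\item For $Q'\in\{Q,\tilde Q\}$, we have $\beta^2Q'-\hR_\eta\prec\kappa^2d^{-1/2}$
for a column, and $Q'-\hR_\theta\prec\kappa^2d^{-1/2}$ for a row.
\end{enumerate}
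\end{lemma}
\begin{proof}
We always apply (F2) conditionally on $(\Y,\bb)$.

(a) By Gronwall's lemma,
\begin{equation}\label{eq:apriori}
\sup_t\|\btheta^t\|\le\Lambda\big(\sqrt d+\sup_t\|\bb^t\|\big)\prec\sqrt d,
\end{equation}
and likewise for $\bar\btheta,\bxi,\bar\bxi$. In (\ref{eq:diff}), now write
$\X^\top\bxi-\Y^\top\bar\bxi=\X^\top\X(\btheta-\bar\btheta)+\z$, where
\[\z=\X^\top\x\,(\bar\theta_j-\theta_j^*)+\e_j\x^\top\bar\bxi\quad
\text{(column)},\qquad
\z=\x\big(\x^\top(\bar\btheta-\btheta^*)-\eps_i\big)\quad\text{(row)}.\]
The inner products $\x^\top\bar\bxi$ and $\x^\top(\bar\btheta-\btheta^*)$ are
$\prec1$ by (F2). For a column,
$\d\bar\theta_j^t=f_t(\bar\theta_j^t)\d t+\sqrt2\,\d b_j^t$, so
$\bar\theta_j^t\prec m$. Since $\|\x\|\le\|\X\|_\op$, we get $\|\z^t\|\prec m$, and
$\|\btheta^t-\bar\btheta^t\|\le\Lambda\int_0^t\|\z^r\|\d r\prec m$. The same bounds
control $\bxi-\bar\bxi=\X(\btheta-\bar\btheta)+(\X-\Y)(\bar\btheta-\btheta^*)$.
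Finally $h^t\prec m$, because $\bar\theta_j^t\prec m$ for a column and
$\bar\xi_i^t=-\eps_i$ for a row.

(b) Each coordinate of $\bar\U(r,s)\q$ has the form $\g^\top\x$, where $\g$ is a
function of $(\Y,\bb)$ and $\|\g\|\le\Lambda$. It is therefore $\prec d^{-1/2}$.
Taking the maximum of $d$ variables costs a factor $d^{1/p}$ in $L^p$, so
$\|\bar\U(r,s)\q\|_\infty\prec\kappa d^{-1/2}$. Since $f_r'$ is Lipschitz, (a) gives
$\|(\D'-\bar\D)^r\|_F\le C\|\btheta^r-\bar\btheta^r\|\prec\kappa$. The matrix
$\D'-\bar\D$ is diagonal, so (\ref{eq:duhamel}) yields
\[\|(\U_{\Y,\D'}-\bar\U)(t,s)\,\q\|
\le\Lambda\int_s^t\|(\D'-\bar\D)^r\|_F\,\|\bar\U(r,s)\q\|_\infty\,\d r
\prec\kappa^2d^{-1/2}.\]

(c) By (b), $Q'-\q^\top\bar\U\q\prec\kappa^2d^{-1/2}$. By (F2), up to an error
$\prec d^{-1/2}$, the form $\q^\top\bar\U\q$ equals $d^{-1}\Tr\Y\bar\U\Y^\top$ for a
column and $d^{-1}\Tr\bar\U$ for a row. Since $\|\X-\Y\|_F=\|\x\|\prec1$ and
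$\|(\D-\bar\D)^r\|_F\prec\kappa$, formula (\ref{eq:duhamel}) gives
$\|\U-\bar\U\|_F\prec\kappa$, and so also
$\|\X\U\X^\top-\Y\bar\U\Y^\top\|_F\prec\kappa$. Conclude with
$|\Tr\M|\le C\sqrt d\,\|\M\|_F$.
\end{proof}

The kernels in (c) are $\Lambda$-Lipschitz, so we may apply (c) on a grid of mesh
$1/d$ and extend to all times. Also $\|\x\|^2-n/d\prec d^{-1/2}$ for a column, by
(F2). Thus, almost surely, for $Q'\in\{Q,\tilde Q\}$,
\begin{equation}\label{eq:uniform}
\max_{\text{columns}}\Big(\big|\|\x\|^2-\delta\big|
+\|\beta^2Q'-\hR_\eta\|_\infty\Big)
+\max_{\text{rows}}\|Q'-\hR_\theta\|_\infty\to0.
\end{equation}

\subsection{Step 2: Concentration and tightness}

Call $\phi$ a \emph{test function} if it is a $C^2$ function, with bounded
Hessian, of $(\theta^*,\theta^{t_1},\ldots,\theta^{t_L})$ or of
$(\eta^*,\eps,\eta^{t_1},\ldots,\eta^{t_L})$, for some fixed times
$t_1,\ldots,t_L$.

\begin{lemma}\label{lem:conc}
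For test functions $\phi$, we have $\hmu(\phi)-\E\hmu(\phi)\prec d^{-1/3}$ and
$\hnu(\phi)-\E\hnu(\phi)\prec d^{-1/3}$.
\end{lemma}
\begin{proof}
Remove column $j$. If $\g$ is a function of $(\Y,\bb)$ with $\|\g\|\prec\sqrt d$,
then $\g^\top\bar\U\q\prec1$ by (F2). Hence (\ref{eq:Delta}) and
Lemma \ref{lem:estimates}(a,b) give
\begin{equation}\label{eq:gDelta}
\g^\top\bDelta^t\prec\kappa^3.
\end{equation}
Let $S=d\,\hmu(\phi)$ and $S_j=\sum_{k\ne j}\phi(\theta_k^*,\bar\theta_k)$. By
Taylor's theorem,
\[S-S_j=\phi(\theta_j^*,\theta_j)+\sum_{l=1}^L\g_l^\top\bDelta^{t_l}
+O\Big(\sum_{l=1}^L\|\bDelta^{t_l}\|^2\Big),\]
where the entries of $\g_l$ are partial derivatives of $\phi$ at the points
$(\theta_k^*,\bar\theta_k)$. These derivatives grow at most linearly, so
(\ref{eq:gDelta}) applies and $S-S_j\prec\kappa^3$.

For $S=n\,\hnu(\phi)$, let $S_j$ be the same sum with $(\Y\btheta^*,\Y\bar\btheta)$
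in place of $(\bbeta^*,\bbeta)$. The increments are now $\x\theta_j^*$ and
$\Y\bDelta^t+\x\theta_j^t$. Their norms are $\prec\kappa$. By (F2) and
(\ref{eq:gDelta}), their inner products with any function of $(\Y,\bb)$ of norm
$\prec\sqrt d$ are $\prec\kappa^3$. So again $S-S_j\prec\kappa^3$.

In both cases, $S$ is a function of the $d$ independent pairs $(\X\e_k,b_k)$, and
$S_j$ does not involve the $j$th pair. Let $\E_j$ be the conditional expectation
given the first $j$ pairs. Then
\[S-\E S=\sum_{j=1}^d(\E_j-\E_{j-1})(S-S_j)\prec\kappa^3\sqrt d\le d^{2/3}\]
by (F3).
\end{proof}

Let $[\theta]=\sup_{s<t}|\theta^t-\theta^s|/(t-s)^{1/4}$ denote the H\"older
seminorm of a path.

\begin{lemma}\label{lem:tight}
The sequences of mean measures $\E\hmu$ and $\E\hnu$ are tight. Suppose that they
converge weakly to $\mu$ and $\nu$ along a subsequence. Then $\mu([\theta]^2)$ and
$\nu([\eta]^2)$ are finite, and almost surely $\hmu\to\mu$ and $\hnu\to\nu$ in $W_2$
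along that subsequence.
\end{lemma}
\begin{proof}
We first show that $H=\hmu([\theta]^2)+\hnu([\eta]^2)$ satisfies
\begin{equation}\label{eq:H}
\limsup\E H<\infty,\qquad\limsup H<\infty\quad\text{almost surely}.
\end{equation}
For a fixed matrix $\M$ with $d$ columns, let
$N(\M)=(d^{-1}\sum_k[(\M\bb)_k]^2)^{1/2}$. Each $(\M\bb)_k$ is a multiple of a
Brownian motion, so $\E N(\M)^2=Cd^{-1}\|\M\|_F^2\le C\|\M\|_\op^2$. Moreover,
$N(\M)$ is the supremum of the Gaussian variables
\[\frac1{\sqrt d}\int_0^T\g(r)^\top\M\,\d\bb^r,\qquad
g_k(r)=c_k(t_k-s_k)^{-1/4}\,\mathbf{1}\{s_k\le r\le t_k\},\]
over rational $s_k<t_k$ and rational $c_k$ with $\sum_kc_k^2\le1$. Their variances
are at most $\sqrt T\|\M\|_\op^2/d$. By (F4), $N(\M)\le C\|\M\|_\op$ with
probability at least $1-e^{-cd}$.

Write $\btheta^t=\btheta^0+\int_0^t\F^r\d r+\sqrt2\,\bb^t$. By (\ref{eq:apriori}),
$\|\F^r\|+\|\X\F^r\|\le\Lambda\sqrt d\,(1+N(\I))$. Applying
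$[\int_0^\cdot F^r\d r]^2\le C\int_0^T|F^r|^2\d r$ to each coordinate of $\F$ and
$\X\F$ gives $H\le\Lambda(1+N(\I)^2+N(\X)^2)$. The bounds on $N$, used
conditionally on $\X$, now prove (\ref{eq:H}).

By Lemma \ref{lem:estimates}(a) and (F2), $\theta_j^t$, $\eta_i^*$ and
$\eta_i^t=\xi_i^t+\eta_i^*+\eps_i$ are all $\prec m$. So each of the variables
$\theta^*,\theta^t,\eta^*,\eps,\eta^t$ has bounded fourth moment under $\E\hmu$ or
$\E\hnu$ for large $d$. With (\ref{eq:H}) and the Arzel\`a--Ascoli theorem, this
gives tightness. The limits inherit the bound on $[\,\cdot\,]^2$ by lower
semicontinuity.

Along the subsequence, the fourth-moment bound gives $\E\hmu(\phi)\to\mu(\phi)$ for
each test function, so $\hmu(\phi)\to\mu(\phi)$ almost surely by
Lemma \ref{lem:conc}. For each grid $\{0,T/L,\ldots,T\}$, apply this to the squared
Euclidean norm and to a countable, uniformly dense subset of $C_c^\infty$. Almost
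surely, the marginals of $\hmu$ on all these grids then converge weakly and with
their second moments, hence in $W_2$ \cite[Theorem 6.9]{Villani}. A path $\theta$
is within $(T/L)^{1/4}[\theta]$ of its linear interpolation on the grid.
Therefore
\[\limsup W_2(\hmu,\mu)\le(T/L)^{1/4}\Big(\limsup H^{1/2}
+\mu([\theta]^2)^{1/2}\Big).\]
Let $L\to\infty$. The same reasoning applies to $\hnu$.
\end{proof}

\subsection{Step 3: Identification of the limit}

\begin{proof}[Proof of Proposition \ref{prop:frozen}]
Work along a subsequence on which $\E\hmu\to\mu$ and $\E\hnu\to\nu$ weakly.

\medskip\noindent\textbf{The response kernels.}
Fix an outcome on which $\|\X\|_\op$ stays bounded, (\ref{eq:uniform}) holds, and
$\hmu\to\mu$. The kernels $(\hR_\theta,\hR_\eta)$ are uniformly bounded and
Lipschitz, hence relatively compact. Let $(R_\theta,R_\eta)$ be a uniform limit
along a further subsequence. Let $\rho_\theta$ solve (\ref{eq:rho}) for a path
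$\theta$, with this $R_\eta$ and $\alpha=a$. Comparing (\ref{eq:colR}) with
(\ref{eq:rho}), using (\ref{eq:uniform}) and Gronwall's lemma, gives
$\max_j\|U_{jj}-\rho_{\theta_j}\|_\infty\to0$. The map
$\theta\mapsto\rho_\theta(t,s)$ is bounded, and it is continuous by
(\ref{eq:rhoLip}). Averaging over $j$ therefore gives
$R_\theta=\int\rho_\theta\,\d\mu$. Next, sum (\ref{eq:rowR}) over the rows and
multiply by $\beta^2/d$. By (\ref{eq:uniform}), the limit is
$R_\eta=\delta\beta^2R_\theta-\beta R_\theta*R_\eta$.

Thus (\ref{eq:rho}--\ref{eq:R}) hold for $\theta\sim\mu$. By Lemma \ref{lem:R} with
$\tilde\theta=\theta$, only one pair of kernels has this property. So
$(R_\theta,R_\eta)$ depends on neither the outcome nor the further subsequence,
and $(\hR_\theta,\hR_\eta)\to(R_\theta,R_\eta)$ uniformly, almost surely.

\medskip\noindent\textbf{The Gaussian fields.}
Define $C_\theta,C_\eta$ by (\ref{eq:C}), with expectations under $\mu$ and $\nu$.
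Since $\mu([\theta]^2)$ and $\nu([\eta]^2)$ are finite, these covariances are
continuous, and by Kolmogorov's criterion the associated Gaussian processes
$w,u$ have continuous versions. For deterministic $\g$, a Taylor expansion of each
factor of the characteristic function gives
\begin{equation}\label{eq:clt}
\Big|\E e^{\mathrm{i}\g^\top\x}-e^{-\|\g\|^2/(2d)}\Big|
\le Cd^{-3/2}\sum_k|g_k|^3.
\end{equation}
Choose the column $j$ uniformly at random, independently of everything else, and
set $u_j^t=-\beta\x^\top\bar\bxi^t$. A finite linear combination
$\sum_lc_l\int_0^{t_l}u_j^r\d r$ equals $\g^\top\x$, where
$\g=-\beta\sum_lc_l\int_0^{t_l}\bar\bxi^r\d r$. Apply (\ref{eq:clt}) conditionally on
$(j,\Y,\bb)$. By Lemma \ref{lem:estimates}(a) we have
$\|\bxi^r-\bar\bxi^r\|\prec\kappa$ and, from the row case, $\xi_k^r\prec\kappa$. So
$g_k\prec\kappa$, and the error in (\ref{eq:clt}) is $\prec\kappa^3d^{-1/2}$. We may
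also replace $\bar\bxi$ by $\bxi$ in $\|\g\|^2/d$, at a cost $\prec\kappa d^{-1/2}$.
Since $\hnu\to\nu$ in $W_2$, it follows that in probability
\[\frac{\|\g\|^2}{d}\to\delta\beta^2\int\Big(\sum_lc_l\int_0^{t_l}\xi^r\d r\Big)^2
\d\nu=\E\Big(\sum_lc_l\int_0^{t_l}u^r\d r\Big)^2.\]
The conditional characteristic function thus has a deterministic Gaussian limit.
The conditioning fixes $(\theta_j^*,\theta_j^0,b_j)$, so in finite-dimensional
distributions
\begin{equation}\label{eq:cltcol}
\Big(\theta_j^*,\theta_j^0,b_j,\int_0^\cdot u_j^r\d r\Big)\to
\Big(\theta^*,\theta^0,b,\int_0^\cdot u^r\d r\Big),
\end{equation}
with $(\theta^*,\theta^0)$, $b$ and $u$ independent.

For a uniformly random row $i$, take $\g=c_*\btheta^*+\sum_lc_l\bar\btheta^{t_l}$.
Lemma \ref{lem:estimates}(a) again gives $g_k\prec\kappa$ and lets us replace
$\bar\btheta$ by $\btheta$ in $\|\g\|^2/d$. Since $\hmu\to\mu$ in $W_2$, we obtain in
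the same way
\begin{equation}\label{eq:cltrow}
(\x^\top\btheta^*,\eps_i,\x^\top\bar\btheta)\to(-w^*,\eps,-w),
\end{equation}
with $\eps$ independent of $(w^*,w)$.

\medskip\noindent\textbf{The path laws.}
Consider the maps
\begin{align*}
\Gamma_\theta(\theta^*,\theta)&=\Big(\theta^*,\ \theta-\int_0^\cdot
\big[{-}\delta\beta(\theta^r-\theta^*)+f_r(\theta^r)
+(R_\eta*(\theta-\theta^*))^r\big]\d r\Big),\\
\Gamma_\eta(\eta^*,\eps,\eta)&=\big(\eta^*,\ \eps,\
\eta+\beta R_\theta*(\eta-\eta^*-\eps)\big).
\end{align*}
They are homeomorphisms of the two path spaces, whose inverses are the solution
maps of (\ref{eq:theta}) and (\ref{eq:eta}). For the random indices above,
$(\theta_j^*,\theta_j)$ and $(\eta_i^*,\eps_i,\eta_i)$ have the tight laws $\E\hmu$
and $\E\hnu$. By (\ref{eq:col}), (\ref{eq:row}), (\ref{eq:uniform}) and the
convergence of $(\hR_\theta,\hR_\eta)$,
\begin{align*}
\Gamma_\theta(\theta_j^*,\theta_j)&=\Big(\theta_j^*,\ \theta_j^0
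+\int_0^\cdot u_j^r\d r+\sqrt2\,b_j\Big)+o(1),\\
\Gamma_\eta(\eta_i^*,\eps_i,\eta_i)&=(\x^\top\btheta^*,\eps_i,\x^\top\bar\btheta)
+o(1),
\end{align*}
where the errors tend to $0$ in probability. The left sides converge in law to
the images of $\mu$ and $\nu$. By (\ref{eq:cltcol}) and (\ref{eq:cltrow}), these
images are the laws of $(\theta^*,\theta^0+\int_0^\cdot u^r\d r+\sqrt2\,b)$ and
$(-w^*,\eps,-w)$. Inverting the two maps shows that $\mu$ and $\nu$ are the laws of
the solutions to (\ref{eq:theta}) and (\ref{eq:eta}). Hence
$(C_\theta,C_\eta,R_\theta,R_\eta)$ solves the frozen system.

By Lemma \ref{lem:unique}, all subsequential limits of $(\E\hmu,\E\hnu)$ coincide.
By tightness the whole sequence converges, so Lemma \ref{lem:tight} and the
argument above apply to the whole sequence.
\end{proof}

\subsection{Restoring the adaptive parameter}\label{sec:complete}

\begin{proof}[Proof of Theorems \ref{thm:exists} and \ref{thm:main}]
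Write $\btheta[a],\hmu[a],\hnu[a]$ to show the dependence of the frozen dynamics
on $a$, and let $|a|_t=\sup_{r\le t}\|a^r\|$. For two paths $a,a'$, the difference
$\z=\btheta[a]-\btheta[a']$ starts at $0$ and satisfies
$\|\dot\z^t\|\le C(1+\|\X\|_\op^2)\|\z^t\|+C\sqrt d\,|a-a'|_t$. By Gronwall's lemma,
$\|\dot\z^t\|\le\Lambda\sqrt d\,|a-a'|_t$. Applying
$\sup_{r\le t}|z^r|^2\le T\int_0^t|\dot z^r|^2\d r$ to each coordinate of $\z$ and
$\X\z$ gives
\begin{equation}\label{eq:lip}
\frac1d\sum_{j=1}^d\sup_{r\le t}|z_j^r|^2
+\frac1n\sum_{i=1}^n\sup_{r\le t}|(\X\z^r)_i|^2\le\Lambda\,|a-a'|_t^2.
\end{equation}
This holds for all $a,a'$ simultaneously, with $\Lambda$ not depending on them.

Let $\mu^t[a]$ be the law of $\theta^t$ under $\mu[a]$. By
Proposition \ref{prop:frozen}, letting $d\to\infty$ in (\ref{eq:lip}) gives
$W_2(\mu^t[a],\mu^t[a'])\le C|a-a'|_t$. The map
\[\Psi(a)^t=\alpha^0+\int_0^t\cG(a^r,\mu^r[a])\,\d r\]
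on $C([0,T],\R^K)$ therefore satisfies
$|\Psi(a)-\Psi(a')|_t\le C\int_0^t|a-a'|_r\,\d r$. By Picard iteration it has a unique
fixed point $\alpha$. A solution of (\ref{eq:theta}--\ref{eq:alpha}) is precisely a
fixed point of $\Psi$ together with the solution of its frozen system. This proves
Theorem \ref{thm:exists}.

The solution of (\ref{eq:dynamics}) is $\btheta[\halpha]$. Subtract
(\ref{eq:alpha}) from the equation for $\halpha$, and compare $\btheta[\halpha]$
with $\btheta[\alpha]$ by (\ref{eq:lip}). Assumption \ref{as:G} gives
\[|\halpha-\alpha|_t\le\|\halpha^0-\alpha^0\|+C\,W_2(\hmu[\alpha],\mu[\alpha])
+\Lambda\int_0^t|\halpha-\alpha|_r\,\d r.\]
Almost surely, the first two terms tend to $0$ and $\Lambda$ stays bounded. So
$|\halpha-\alpha|_T\to0$ by Gronwall's lemma, which is Theorem \ref{thm:main}(a).
By (\ref{eq:lip}), $W_2(\hmu[\halpha],\hmu[\alpha])$ and
$W_2(\hnu[\halpha],\hnu[\alpha])$ then tend to $0$, and part (b) follows from
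Proposition \ref{prop:frozen} with $a=\alpha$.
\end{proof}

\section{The linear response}\label{sec:response}

\begin{proof}[Proof of Theorem \ref{thm:response}]
Let $\btheta=\btheta[\halpha]$, and let $\D,\U$ refer to the frozen dynamics
$\btheta[\alpha]$. In the variables $(\btheta,\sqrt d\,\halpha)$, the drift of
(\ref{eq:dynamics}) is $C^1$ with Lipschitz constant $C(1+\|\X\|_\op^2)$. Its
Jacobian along the trajectory is
\[\begin{pmatrix}-\beta\X^\top\X+\widehat\D^t&\J_1^t\\\J_2^t&\J_3^t\end{pmatrix},
\qquad\widehat\D^t=\diag\big(\partial_\theta s(\theta_j^t,\halpha^t)\big)_{j=1}^d.\]
The blocks $\J_k^t$ have rank at most $K$ and, by Assumptions \ref{as:drift} and
\ref{as:G}, bounded operator norm. Hence $\|\J_k^t\|_F\le C$. Let $\V(t,s)$ be the
upper left $d\times d$ block of the propagator of this Jacobian. It is continuous,
and $\|\V\|_\op\le\Lambda$.

For each path $\bb$, differentiable dependence of ODEs on a parameter gives
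$\partial_\lambda|_{\lambda=0}\btheta^{t,\lambda}
=\int_0^t\V(t,s)\nabla B\,\psi(s)\,\d s$. The difference quotients are bounded by
$\Lambda\|\nabla B\|\|\psi\|_\infty$, which does not depend on $\bb$. By dominated
convergence, $R_{AB}$ exists and equals $\nabla A^\top\langle\V\rangle\nabla B$. In
particular,
\[\bR_\theta=\langle\V\rangle,\qquad
\bR_\eta=\delta\beta^2\X\langle\V\rangle\X^\top.\]

Compare the Jacobian with the block diagonal matrix
$\diag(-\beta\X^\top\X+\D^t,0)$, whose propagator is $\diag(\U,\I)$. Duhamel's
formula, (\ref{eq:lip}) and Theorem \ref{thm:main}(a) give, almost surely,
\[\|\V-\U\|_F\le\Lambda\big(1+\sup_t\|\widehat\D^t-\D^t\|_F\big)
\le\Lambda\big(1+\sqrt d\,|\halpha-\alpha|_T\big)=o(\sqrt d).\]
By Proposition \ref{prop:frozen} and Theorem \ref{thm:main}(b), almost surely
\[\frac{\Tr\V}{d}\to R_\theta,\quad
\frac{\delta\beta^2\Tr\X\V\X^\top}{n}\to R_\eta,\quad
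\frac{(\btheta^t)^\top\btheta^s}{d}\to C_\theta(t,s),\quad
\frac{\delta\beta^2(\bxi^t)^\top\bxi^s}{n}\to C_\eta(t,s).\]

It remains to average over $\bb$. By Fubini's theorem, for almost every
realization of the other variables, these limits hold almost surely in $\bb$. By
Gronwall's lemma, all four quantities are bounded by
$\Lambda(1+\|\halpha^0\|^2+d^{-1}\sup_t\|\bb^t\|^2)$, whose second moment under
$\langle\cdot\rangle$ stays bounded. They are thus uniformly integrable, and their
averages have the same limits.
\end{proof}

\end{document}
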